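\documentclass[aps,letterpaper,preprint]{revtex4-1}
\usepackage{amsmath}
\usepackage{amssymb}
\begin{document}

\title{Ballistic heat conduction in sinusoidal channels without Kolmogorov-Arnold-Moser barriers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Simulations of the billiard channel $|y|<b+a\cos 2\pi x$ have suggested that the mean square displacement follows a $t\log t$ law once the last Kolmogorov-Arnold-Moser (KAM) barrier is destroyed. We prove that this law does not hold in general. For the narrow channel of those simulations ($b=0.1$) we obtain two infinite sequences of amplitude windows, which approach $2b/\pi$ and $4b/(\pi+2)$ at the rate $n^{-6/5}$. No barrier exists in these windows and yet, for almost every amplitude in them, the mean square displacement is of order $t^2$ and the thermal conductivity is of the order of the channel length. In wide channels with gentle ripples, ballistic behavior is the rule. The barriers are gone when $a$ is of order $1/b$, but almost every amplitude up to order $b^{-1/3}$ is ballistic. Moreover, among the channels with amplitudes of order $A$, all but a fraction $O(A)$ are ballistic, however large their width.
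\end{abstract}

\maketitle

\section{Introduction}

Billiard channels are among the simplest systems in which the Fourier law can be confronted with the microscopic dynamics. In the Lorentz channel, where all trajectories are unstable, the conductivity is found to converge as the length increases \cite{alonso}. If the horizon is infinite, the long free flights introduce a logarithm and the squared displacement is of order $t\log t$. This is established for the Lorentz gas \cite{bleher,szasz} and has been observed in polygonal channels \cite{sanders}. Channels with smooth rippled walls are less well understood, because regular and chaotic motion coexist in them \cite{luna}.

Herrera-Gonz\'alez, P\'erez-Aguilar, Mendoza-Su\'arez and Tututi \cite{herrera} studied the sinusoidal channel of unit period, mean half width $b=0.1$ and ripple amplitude $a$. They found ballistic transport for small $a$, and located the destruction of the last KAM barrier at $a\approx0.025$. From their simulations, they concluded that beyond this point the mean square displacement behaves asymptotically as $t\log t$, while the conductivity hardly depends on the length. Their explanation rests on the premise that the surviving regular trajectories are trapped, and so carry no heat.

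It is well known that stability islands which travel through a periodic system spoil diffusion. They occur in the standard map \cite{chirikov}, and have been seen for a ball on a corrugated floor \cite{harayama} and in soft Lorentz gases \cite{klages}. Islands inside strongly chaotic regions have been constructed rigorously for the standard map \cite{duarte}, for softened dispersing billiards \cite{turaev} and for certain billiards with focusing arcs \cite{bunimovich}. The closest such result is due to De Simoi \cite{desimoi}. For a bouncing ball in the static wall approximation, he used reversibility to construct elliptic orbits of period two, and showed that the resulting arithmetic condition holds for almost all amplitudes, and in some cases for all of them. We do not know of any result of this kind for the sinusoidal channel without barriers. Our purpose is to decide whether the absence of barriers implies the law proposed in Ref. \cite{herrera}.

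We show that it does not, working throughout with the exact billiard dynamics. First, we obtain an explicit condition under which there is no barrier. Second, we prove that the channel of Ref. \cite{herrera} has infinitely many ballistic windows in which this condition holds. The orbits responsible for them creep along the concave part of a wall and leave it near the inflection point. Third, we prove that most wide channels with gentle ripples are ballistic, with a bound that is uniform in the width.

Section II presents the model and the condition for the absence of barriers. In Sec. III we relate stable running orbits to diffusion and heat conduction. Narrow channels are treated in Sec. IV and wide channels in Sec. V, and the last section discusses the scope of the results.

\section{Channel model and dynamics}

A free particle of unit mass is reflected specularly by the walls
\begin{equation}
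y=\pm h(x),\qquad h(x)=b+a\cos2\pi x,\qquad 0<a<b.
\end{equation}
Up to a shift in $x$, this is the channel of Ref. \cite{herrera}. It has crests at integer $x$, and necks of half width $w=b-a$ at half-integer $x$. We use the notation
\begin{equation}
s=2\pi a,\quad m(x)=-h'(x)=s\sin2\pi x,\quad \varphi(x)=\arctan m(x),\quad \varphi_*=\arctan s.
\end{equation}
The letters $c$ and $C$ denote positive constants, and $f\asymp g$ means $cg\le f\le Cg$. We identify the two walls by the mirror symmetry. A collision is then described by its abscissa $x$ and by the angle $\psi$ between the outgoing velocity and the tangent to the wall, oriented to the right.

A \emph{running orbit} is a trajectory without tangential collisions that repeats itself after a translation by a positive number of cells, possibly combined with the mirror $y\to-y$. Let $\eta$ be the displacement of a neighboring trajectory, measured along a normal that is reflected together with the orbit. To first order, $\eta$ is a linear function of the path length during a flight, and a collision acts on its derivative as a thin lens \cite{chernov},
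\begin{equation}
\eta'\to\eta'-P\eta,\qquad P=\frac{2}{R\sin\psi}.
\label{lens}
\end{equation}
Here $R$ is the radius of curvature of the wall, positive near the crests. The orbit is elliptic if the matrix $M$ that propagates $(\eta,\eta')$ over one period satisfies $|{\rm tr}\,M|<2$. For two equal lenses separated alternately by flights of lengths $\ell_1$ and $\ell_2$,
\begin{equation}
{\rm tr}\,M=(2-P\ell_1)(2-P\ell_2)-2,
\label{two}
\end{equation}
so such an orbit is elliptic when $0<P\ell_i<2$ for $i=1,2$.

By a \emph{window} we mean an open interval of amplitudes, at fixed $b$, on which a running orbit depends analytically on $a$, is elliptic, and has a nonconstant trace. To pass from linear to true stability we use a theorem of R\"ussmann \cite{russmann} (see Ref. \cite{fayad} for the smooth case). It states that a fixed point of a real analytic area-preserving map of the plane, with eigenvalues $e^{\pm2\pi i\rho}$, is Lyapunov stable whenever $\rho$ is Diophantine. No twist condition is required. The return map of a running orbit is analytic and area preserving, and in a window $\rho$ is a nonconstant analytic function of $a$. The non-Diophantine numbers have Hausdorff dimension zero. Therefore, \emph{the running orbit is Lyapunov stable throughout its window, except for a set of amplitudes of Hausdorff dimension zero.}

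A \emph{KAM barrier} is the graph of a continuous function $\psi=\Psi(x)\in(0,\pi)$ of period one which the collision map carries onto itself. We now show that \emph{no barrier exists if}
\begin{equation}
8\pi^2ab>\left(1-\frac ab\right)^2.
\label{nobarrier}
\end{equation}
For $b=0.1$ this holds for all $a\ge0.043$. The argument combines the second variation criterion of Mather \cite{mather} with a bound on the flux through a neck.

Suppose that a barrier exists. Its collisions are transversal, so its flights depend continuously on $x$. The flight that starts at a neck ends on the opposite wall, and hence all of them do. The final abscissa is a continuous one-to-one function of the initial one and commutes with unit translations, so it is increasing. Two straight flights with ordered ends cannot cross. Thus the flights from the lower to the upper wall cover the channel exactly once. They define a field of unit vectors ${\bf e}$, which is continuous up to the walls and, since the flights do not cross, locally Lipschitz inside. From $({\bf e}\cdot\nabla){\bf e}=0$ and $|{\bf e}|=1$ it follows that the curl of ${\bf e}$ vanishes, so ${\bf e}=\nabla S$. The change of $S$ along any segment in the channel is at most the length of the segment, with equality along the flights.

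The flight arriving at $(x,h(x))$ is reflected into the mirror image of the flight leaving $(x,-h(x))$, and reflection preserves the tangential velocity. Hence
\begin{equation}
J=S(x,h(x))-S(x,-h(x))
\end{equation}
does not depend on $x$. Evaluation at a neck gives $J\le2w$.

Now put $\psi=\Psi(0)$ and $\ell=2b/\sin\psi$. The flight leaving $(0,-h(0))$ and the flight arriving at $(0,h(0))$ both have direction $(\cos\psi,\sin\psi)$, and each gains a height of at least $h(0)+w=2b$. The first therefore contains the point ${\bf Q}=(\ell\cos\psi,w)$, and the second contains $-{\bf Q}$. The segment between these two points lies in the strip $|y|\le w$, so
\begin{equation*}
2\ell-2w\le 2\ell-J=S({\bf Q})-S(-{\bf Q})\le2\sqrt{\ell^2-4b^2+w^2}.
\end{equation*}
Upon squaring we find $\ell w\ge2b^2$, that is, $\sin\psi\le w/b$. On the other hand, for small $x$,
\begin{equation*}
\left|(x,h(x))+{\bf Q}\right|+\left|{\bf Q}-(x,-h(x))\right|\ge J+S({\bf Q})-S(-{\bf Q})=2\ell,
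\end{equation*}
with equality at $x=0$. The second derivative of the left side at $x=0$ is $2\sin\psi\,(\sin\psi/\ell-4\pi^2a)$, and it cannot be negative. Thus $8\pi^2ab\le\sin^2\psi\le(w/b)^2$, which proves the criterion (\ref{nobarrier}).

\section{Thermal properties of a channel with a stable running orbit}

The consequences of a stable running orbit are standard, and we derive them here in the setting of Ref. \cite{herrera}. An open set of initial points and directions follows the orbit forever, and these particles advance with a mean velocity of at least $cv$, where $v$ is their speed. Those that start to the left of a given cross section cross it for a last time. By the Liouville theorem, their last crossings fill a set of positive flux measure.

Consider particles with Maxwellian velocities, placed uniformly in a cell or on a cross section. A positive fraction of them moves away linearly in time, so $\langle\Delta x^2\rangle\ge ct^2$ for large $t$. The opposite bound $\langle\Delta x^2\rangle\le\langle v^2\rangle t^2$ is immediate.

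Next, place baths at temperatures $T_L>T_R$ at $x=x_L$ and $x=x_L+N$, with $N$ an integer. A bath returns the particle with a velocity density proportional to $|v_x|e^{-v^2/2T}$. The direction then obeys the cosine law and is independent of the speed, while $\langle v^2/2\rangle=3T/2$ and $\langle1/v\rangle=\sqrt{2/(\pi T)}$. The paths do not depend on the speed, and the passage from one bath collision to the next preserves the flux measure. We thus have a stationary state in which both baths emit at the same rate, uniformly over their openings.

Let $\tau_N$ be the transmission probability in this state, which by time reversal is the same in both directions. Let $\lambda_L$ and $\lambda_R$ be the mean lengths of the paths emitted by each bath. The heat flux of one particle is the mean energy transferred divided by the mean time spent,
\begin{equation}
j_1=\frac32\sqrt{\frac\pi2}\;\frac{\tau_N\,(T_L-T_R)}{\lambda_LT_L^{-1/2}+\lambda_RT_R^{-1/2}}.
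\end{equation}
With one particle per cell, the conductivity is $\kappa=N^2j_1/(T_L-T_R)$ \cite{alonso,herrera}.

Clearly $\lambda_L,\lambda_R\ge\tau_NN$. Moreover, the phase volume swept by the emitted paths, $4h(x_L)(\lambda_L+\lambda_R)$, cannot exceed the total volume $4\pi bN$. Hence $c\tau_NN\le\kappa\le CN$. The last crossings described above give a positive lower bound for $\tau_N$ that is independent of $N$. Consequently,
\begin{equation}
\langle\Delta x^2\rangle\asymp t^2\quad(t\to\infty),\qquad \kappa\asymp N\quad(N\to\infty).
\label{ballistic}
\end{equation}
We call a channel \emph{ballistic} if it satisfies (\ref{ballistic}). By Sec. II, this is the case in every window, apart from a set of amplitudes of dimension zero. It remains to construct windows.

\section{Narrow channels at large ripple amplitude}

We begin with an explicit window for $b=0.1$. A particle flies horizontally under a crest from $x=-\xi$ to $x=\xi$, is reflected, and passes through the center $(1/2,0)$ of the neck. By symmetry it then repeats this motion on the lower wall. With $m=m(\xi)$, the condition for passing through the center is
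\begin{equation}
Y_0(a,\xi)\equiv\frac{(1-2\xi)m}{1-m^2}-a\cos2\pi\xi=b.
\label{explicit}
\end{equation}
Take $a\le0.031$ and $0.21\le\xi<1/4$. The slope $2m/(1-m^2)$ of the oblique flight exceeds $s$, so this flight is not obstructed. Its length $\ell_2$ is larger than $\ell_1=2\xi$, and Eq. (\ref{lens}) gives
\begin{equation*}
0<P\ell_2=\frac{4\pi(1-2\xi)\cot2\pi\xi}{1-m^2}<1.96,\qquad
\frac{\partial Y_0}{\partial\xi}=\frac{m(1+m^2)}{1-m^2}\left(\frac{P\ell_2}{2}-1\right)<0.
\end{equation*}
The function $Y_0$ increases with $a$. Substitution gives $Y_0(0.0295,0.21)>0.1002$, $Y_0(0.0306,1/4)<0.0999$ and $Y_0(0.031,1/4)>0.101$. Thus Eq. (\ref{explicit}) has an analytic solution $\xi(a)$, which is elliptic by Eq. (\ref{two}), for
\begin{equation}
0.0295\le a\le0.0306.
\label{first}
\end{equation}
Its trace is not constant, because it tends to $2$ when $\xi$ reaches $1/4$. The interval (\ref{first}) therefore lies in a window. It is above the numerical threshold $a\approx0.025$ of Ref. \cite{herrera}, although it is not covered by (\ref{nobarrier}).

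Larger amplitudes require orbits with many collisions on each concave arc. For $k=0,1$ define
\begin{equation}
{\bf O}_k=\left(\tfrac12,-kw\right),\qquad a_k^*=\frac{2(1+k)b}{\pi+2k}.
\end{equation}
The points ${\bf O}_0$ and ${\bf O}_1$ are the center and the lower end of a neck. When $a=a_k^*$, the tangent to the upper wall at its inflection point $x=1/4$ passes through ${\bf O}_k$. The result of this section is the following. \emph{For $0<b\le1/5$, $k=0,1$ and every sufficiently large integer $n$, there is a window containing an amplitude $a_{k,n}$ such that}
\begin{equation}
a_k^*-a_{k,n}\asymp n^{-6/5}.
\label{cascade}
\end{equation}

To derive it, fix numbers $0<a_-<a_k^*<a_+<1/(2\pi)$, which is possible for $b\le1/5$. All estimates below are uniform for $a_-\le a\le a_+$, where $\varphi_*<\pi/4$. Consider a particle that leaves the upper crest $x_0=0$ and collides with the same wall at $0<x_1<\dots<x_n\le1/4$, and set $x_{-j}=-x_j$. This arc is concave, so its chords are unobstructed. The downward inclination $\omega_j$ of the flight that starts at $x_j$ obeys
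\begin{equation}
\tan\omega_j=\frac{1}{x_{j+1}-x_j}\int_{x_j}^{x_{j+1}}m(x)\,dx,\qquad \omega_{j-1}+\omega_j=2\varphi(x_j).
\label{map}
\end{equation}
The second relation also defines the inclination $\omega_n$ of the exit ray. We write the first as $\omega_j=\omega(x_j,x_{j+1})$ and denote its two partial derivatives by $p_j$ and $q_j$. Both are positive because $m$ is increasing.

We first need a monotonicity property. On the arc, $m'=2\pi\sqrt{s^2-m^2}$ is a strictly concave function of $m$. The sum $p_j+q_j$ equals $\cos^2\omega_j$ times the mean of $m'$ over $[x_j,x_{j+1}]$. The Jensen inequality then gives
\begin{equation}
p_j+q_j<\Gamma(\omega_j),\qquad
\Gamma(\omega)=\frac{2\pi}{\cos\varphi_*}\sqrt{\cos^2\omega\,(\cos^2\omega-\cos^2\varphi_*)},
\label{jensen}
\end{equation}
whereas $\varphi'(x)=\Gamma(\varphi(x))$. For $|\omega|\le\varphi_*<\pi/4$, the function $\Gamma$ is a multiple of the geometric mean of two nonnegative concave functions, so it is concave. By Eq. (\ref{map}),
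\begin{equation*}
E_j\equiv2\varphi'(x_j)-(p_{j-1}+q_{j-1})-(p_j+q_j)>0.
\end{equation*}
In terms of $u_j=\delta x_j$, the linearization of Eq. (\ref{map}) reads
\begin{equation}
q_j(u_{j+1}-u_j)=p_{j-1}(u_j-u_{j-1})+E_ju_j.
\label{linear}
\end{equation}
We use two solutions of this equation. The odd one has $u_0=0$ and $u_1=1$, and equals $\partial x_j/\partial x_1$. The even one has $u_0=1$ and $u_{-1}=u_1$; since $p_{-1}=q_0$, it has $u_1=1+E_0/(2q_0)$. By induction, both satisfy
\begin{equation}
0\le u_0<u_1<u_2<\cdots
\label{monotone}
\end{equation}
as long as the collisions remain in $[0,1/4]$.

It follows that the first $n$ collisions lie on the arc exactly when $x_1\le\xi_n(a)$, where $\xi_n$ is analytic and $x_n=1/4$ at $x_1=\xi_n$. Indeed, this holds for $n=1$ with $\xi_1=1/4$. If it holds for $n$, one more collision occurs on the arc when $\omega_n-\omega(x_n,1/4)\le0$. This difference is negative for small $x_1$ and positive at $x_1=\xi_n$. At any zero its derivative with respect to $x_1$ is $q_nu_{n+1}>0$, so it has a single zero $\xi_{n+1}$, which is simple. We shall look for the orbit in the curvilinear rectangle
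\begin{equation}
{\cal D}_n:\qquad a_-\le a\le a_+,\quad \xi_{n+1}(a)\le x_1\le\xi_n(a).
\end{equation}

The next step is to locate the last collisions. Put $z_j=1/4-x_j$, $d_j=z_j-z_{j+1}$ and $r_j=z_{j+1}/z_j$. The collision angles are $\psi_j=\omega_j-\varphi(x_j)$ and $\psi_{j+1}=\varphi(x_{j+1})-\omega_j$. Equation (\ref{map}) gives
\begin{align*}
\tan\omega_j-m(x_j)&=\frac1{d_j}\int_{x_j}^{x_{j+1}}(x_{j+1}-x)\,m'(x)\,dx,\\
m(x_{j+1})-\tan\omega_j&=\frac1{d_j}\int_{x_j}^{x_{j+1}}(x-x_j)\,m'(x)\,dx.
\end{align*}
The ratio $m'(x)/(1/4-x)$ is smooth and positive on $[0,1/4]$. Therefore, with a common factor $g_j\asymp1$,
\begin{equation}
\psi_j=g_jd_jz_j(2+r_j)\,e^{O(d_j)},\qquad \psi_{j+1}=g_jd_jz_j(1+2r_j)\,e^{O(d_j)}.
\end{equation}
For $j\le n-1$ define $I_j=\psi_j^3/z_j$, so that $I_j\asymp z_j^5(1-r_j)^3$. This is essentially the cube of the Lazutkin invariant \cite{lazutkin}, but we need it up to the point where the curvature vanishes. For $j\le n-2$,
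\begin{equation}
\frac{I_{j+1}}{I_j}=\frac{(1+2r_j)^3}{r_j(2+r_j)^3}\,e^{O(d_j)}=\left[1+\frac{(1-r_j)^3(1+r_j)}{r_j(2+r_j)^3}\right]e^{O(d_j)}.
\label{ratio}
\end{equation}
The bracket is at least one and $\sum d_j\le1/4$, so $I_j\le CI_{n-1}\le Cz_{n-1}^5$. Hence $(1-r_j)^3\le C(z_{n-1}/z_j)^5$, and in particular $(1-r_j)^2\le Cz_{n-1}/z_j$. This yields
\begin{equation*}
\sum_{j=0}^{n-2}\frac{(1-r_j)^3}{r_j}\le Cz_{n-1}\sum_{j=0}^{n-2}\left(\frac1{z_{j+1}}-\frac1{z_j}\right)\le C.
\end{equation*}
The product of the brackets in Eq. (\ref{ratio}) is thus bounded, and $I_j\asymp I_0$ for all $j\le n-1$. It follows that the $n$ differences $z_j^{5/3}-z_{j+1}^{5/3}\asymp I_j^{1/3}$ are all comparable. When $x_n=1/4$ their sum is $4^{-5/3}$, so $z_j^{5/3}\asymp(n-j)/n$. We apply this to the upper and lower sides of ${\cal D}_n$, with $n$ and $n+1$ collisions respectively. Since $z_{n-1}$ is monotone in $x_1$, we obtain $z_{n-1}\asymp n^{-3/5}$ throughout ${\cal D}_n$.

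Now $s-m(x)\asymp(1/4-x)^2$, and the mean of $z^2$ over $[z_n,z_{n-1}]$ lies between $z_{n-1}^2/3$ and $z_{n-1}^2$. Thus
\begin{equation}
\epsilon\equiv\varphi_*-\omega_{n-1}\asymp n^{-6/5},\qquad
0\le\epsilon'\equiv\varphi_*-\varphi(x_n)<\epsilon,\qquad
\omega_n-\varphi_*=\epsilon-2\epsilon'.
\label{eps}
\end{equation}
The line of the exit ray reaches $x=1/2$ at the height $b-Y$, where
\begin{equation}
Y=\frac{\pi a}2+\left(\frac14+z_n\right)(\tan\omega_n-s)+a\,(2\pi z_n-\sin2\pi z_n)=\frac{\pi a}2+O(\epsilon).
\label{depth}
\end{equation}
It passes through ${\bf O}_k$ when
\begin{equation}
V\equiv Y-\frac{\pi a}2+\left(\frac\pi2+k\right)(a-a_k^*)=0.
\label{closing}
\end{equation}
For large $n$, $V$ is negative on the side $a=a_-$ of ${\cal D}_n$ and positive on the side $a=a_+$. If $V=0$ and the exit ray is unobstructed, we have half of a running orbit. The other half is its image under the point reflection about ${\bf O}_0$ if $k=0$, and under $x\to1-x$ if $k=1$.

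We turn to the stability of this orbit. A solution of Eq. (\ref{linear}) displaces the exit line vertically by
\begin{equation}
\delta y(x)=[\tan\omega_n-m(x_n)]\,u_n-\frac{x-x_n}{\cos^2\omega_n}\,\delta\omega_n,
\label{dy}
\end{equation}
where
\begin{equation}
\delta\omega_n=2\varphi'(x_n)u_n-p_{n-1}u_{n-1}-q_{n-1}u_n.
\label{domega}
\end{equation}
By Eq. (\ref{monotone}), $\delta y(x_n)>0$ for both the even and the odd solution. For each of them we may therefore define continuous functions $\mu$ and $\nu$ on ${\cal D}_n$ by
\begin{equation}
1-\mu=\frac{\delta y(1/2)}{\delta y(x_n)},\qquad 1-\nu=(1+\chi)(1-\mu),\qquad \chi=\frac{4\pi^2akL}{\sin\omega_n}\ge0,
\end{equation}
where $L=(1/2-x_n)/\cos\omega_n$ is the length of the exit ray up to the neck. The values $\nu_e$ and $\nu_o$ for the two solutions never coincide, because independent variations remain independent.

Let $H$ be the matrix that propagates $(\eta,\eta')$ from the middle of the lens at the crest to ${\bf O}_k$. For $k=1$ it includes half of the diverging lens at ${\bf O}_1$, which adds $\chi\eta/L$ to $\eta'$. The two columns of $H$ correspond to the even and odd solutions, so they are multiples of $\big((1-\nu)/(1+\chi),\,-\nu/L\big)$ with $\nu=\nu_e$ and $\nu=\nu_o$. The second half of the orbit contains the same elements in reverse order, which gives ${\rm tr}\,M=2(H_{11}H_{22}+H_{12}H_{21})$. Using $\det H=1$, we obtain
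\begin{equation}
({\rm tr}\,M)^2-4=\frac{16\,\nu_e\nu_o(1-\nu_e)(1-\nu_o)}{(\nu_e-\nu_o)^2}.
\label{trace}
\end{equation}

On the upper side of ${\cal D}_n$ we have $\varphi'(x_n)=0$, so $\delta\omega_n<0$ and $\nu_e,\nu_o<0$. On the lower side the exit ray meets the wall at $x_{n+1}=1/4$, where $\delta y=(\tan\omega_n-s)u_{n+1}<0$. The linear function $\delta y$ is then also negative at $x=1/2$, so $\nu_e,\nu_o>1$. Therefore
\begin{equation}
W=\max\left(\nu_e,-\tfrac12\right)+\max\left(\nu_o,-\tfrac12\right)
\end{equation}
is negative on the upper side and positive on the lower side. By the Poincar\'e-Miranda theorem \cite{kulpa}, two continuous functions on a rectangle have a common zero if one has opposite signs on the left and right sides and the other has opposite signs on the upper and lower sides. Thus $V=W=0$ at some point of ${\cal D}_n$, whose amplitude we call $a_{k,n}$. Since $\nu_e\ne\nu_o$, one of these two numbers is negative there and the other lies in $(0,1/2]$. The right side of Eq. (\ref{trace}) is then negative, as ellipticity requires.

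We must still check that the exit ray is unobstructed. At the point just found, $\mu<1$ for both solutions. Since $\omega_n-\varphi(x_n)\le\epsilon$, Eq. (\ref{dy}) gives $\delta\omega_n\le C\epsilon u_n$. On the other hand, Eqs. (\ref{jensen}), (\ref{monotone}) and (\ref{domega}) give
\begin{equation*}
\delta\omega_n\ge\left[2\Gamma(\varphi_*-\epsilon')-\Gamma(\varphi_*-\epsilon)\right]u_n.
\end{equation*}
The function $\Gamma^2$ has a simple zero at $\varphi_*$, so $2\sqrt{\epsilon'}\le\sqrt\epsilon+O(\epsilon)$. For large $n$ this implies $\epsilon'\le\epsilon/3$, and Eq. (\ref{eps}) gives
\begin{equation}
\epsilon/3\le\omega_n-\varphi_*\le\epsilon.
\label{steep}
\end{equation}
The exit ray is thus steeper than every tangent of the upper wall, and cannot meet that wall again. It also stays above the level $y=-w$ until it reaches ${\bf O}_k$, so it misses the lower wall. Moreover, Eqs. (\ref{depth}) and (\ref{steep}) give $Y-\pi a/2\asymp\epsilon$, and Eq. (\ref{closing}) then gives the law (\ref{cascade}).

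Finally, $\partial V/\partial x_1$ is a nonzero multiple of $1-\nu_o$, so the orbit continues analytically in $a$ wherever the expression (\ref{trace}) is negative. Suppose that its trace were constant. The branch $V=0$ could then be continued toward larger $a$ until it met the boundary of ${\cal D}_n$. This is impossible, because (\ref{trace}) is positive on the upper and lower sides and $V>0$ at $a=a_+$. Hence $a_{k,n}$ lies in a window, and the derivation is complete.

Condition (\ref{nobarrier}) holds near both $a_0^*$ and $a_1^*$ as soon as $16\pi b^2>(1-2/\pi)^2$, which is true for $b\ge0.052$. For $b=0.1$ the two accumulation points are $a_0^*\approx0.0637$ and $a_1^*\approx0.0778$. They lie on either side of the amplitude $0.07$ simulated in Ref. \cite{herrera}. In that channel, therefore, the $t\log t$ law fails on a set of amplitudes of positive measure for which there is no KAM barrier.

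\section{Larger channel width}

For $b\ge1$ it is convenient to use $K=16\pi^2ab$, the parameter of the standard map that approximates the nearly vertical motion when $a$ is small. By Eq. (\ref{nobarrier}), there is no barrier for $K\ge2$. We show that there are absolute constants $c_1,C_1>0$ with the following two properties. \emph{First, for each $b\ge1$, every amplitude}
\begin{equation}
0<a\le c_1b^{-1/3}
\label{range}
\end{equation}
\emph{lies in a window. Second, for all $0<A<1/2$ and $B\ge1$,}
\begin{equation}
\frac{{\rm area}\left\{(a,b)\in[A,2A]\times[B,2B]:\ \mbox{the channel is not ballistic}\right\}}{AB}\le C_1A.
\label{fraction}
\end{equation}
Following the strategy of De Simoi \cite{desimoi}, we reduce the existence of a symmetric elliptic orbit with two collisions to an arithmetic condition. Here the orbit must also run, and the estimates must be uniform in the width.

Let $n$ be a positive odd integer, $n_1$ an integer, and $\xi=1/4-z$ with $z\ge0$ small. Consider a path that hits the two walls alternately at $x=-\xi$, $\xi+n_1$, $-\xi+n$, and so on. At all these points the half width is $h=b+a\sin2\pi z$, and the wall is inclined by $\pm\varphi$, with $\tan\varphi=s\cos2\pi z$. The two flights make angles $\gamma_1$ and $\gamma_2$ with the vertical, where
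\begin{equation*}
\tan\gamma_{1,2}=\sigma\pm\Delta,\qquad \sigma=\frac n{4h},\qquad 2h\Delta=n_1+2\xi-\frac n2.
\end{equation*}
At both collisions the law of reflection reads $\gamma_1-\gamma_2=2\varphi$. Its solution is
\begin{equation}
\Delta(\varphi,\sigma)=\sqrt{\csc^22\varphi+\sigma^2}-\cot2\varphi=\frac{(1+\sigma^2)\sin2\varphi}{\cos2\varphi+\sqrt{1+\sigma^2\sin^22\varphi}}.
\label{Delta}
\end{equation}
A suitable $n_1$ thus exists exactly when $f_n(z)=2z+2h\Delta(\varphi,\sigma)$ is an integer. At $z=0$ this function takes the value
\begin{equation}
F_n=U+G_n(X),\quad G_n(X)=\sqrt{X^2+\frac{n^2}4}-X,\quad U=2bs,\quad X=b\left(s+\frac1s\right).
\label{Fn}
\end{equation}

Suppose that $b\ge1$, $K\ge3$ and $n\le12b$, so that $\sigma\le3$. For small $a$, Eq. (\ref{Delta}) shows that $\Delta$ and $\partial_\sigma\Delta$ are $O(a)$, and that $\partial_\varphi\Delta=1+\sigma^2+O(a^2)$. Moreover $dh/dz=O(a)$ and $d\varphi/dz=O(az)$. The flights have lengths $O(b)$, and the curvature at the collisions is $4\pi^2a\sin(2\pi z)\cos^3\varphi$. Hence, for small $z>0$,
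\begin{equation}
f_n'(z)=2+O(a^2+Kz),\qquad 0<P\ell_i=O(Kz).
\end{equation}
We can therefore fix absolute constants $a_0>0$ and $0<c_0<1/2$ such that, for $a\le2a_0$ and $z\le2c_0/K$,
\begin{equation*}
f_n'\ge1,\qquad P\ell_i<2,\qquad \partial F_n/\partial a\ge10b,\qquad |\tan\gamma_i|\le4,\qquad s<1/4.
\end{equation*}
The last two inequalities make the flights steeper than the walls, so they are unobstructed.

It follows that an amplitude $a\le a_0$ with $K\ge3$ lies in a window if
\begin{equation}
\left(F_n,\,F_n+c_0/K\right)\ \mbox{contains an integer for some odd } n\le12b.
\label{criterion}
\end{equation}
In fact, $f_n$ then takes this integer value at a unique $z\in(0,c_0/K)$, which depends analytically on $a$, and the orbit is elliptic by Eq. (\ref{two}). As the amplitude is raised, $F_n$ reaches the integer after an increase smaller than $c_0/(10bK)<a$. During this increase the estimates above remain valid, $z$ tends to zero and the trace tends to $2$. The trace is thus not constant.

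We can now establish (\ref{range}). If $K\le3$, we use the orbit that goes from each crest, through the center of the neck, to the next crest of the opposite wall. It corresponds to the primary resonance of the standard map \cite{chirikov}. Its flights are steeper than the walls, and its trace is the nonconstant function $2-P\ell$, where
\begin{equation*}
0<P\ell=16\pi^2a(b+a)+\frac{4\pi^2a}{b+a}\le1.02K+\frac K4<4.
\end{equation*}

If $K>3$, consider the odd integers $n\le4\sqrt X$. They satisfy $n\le12b$, because $X/b^2=8\pi(1+s^2)/K<9$. When $c_1$ is small, $a\le a_0$ and $X\ge1/s$ is large. Over these integers $G_n$ then rises from nearly $0$ to nearly $2$, in steps
\begin{equation*}
G_{n+2}-G_n\le\frac{n+1}{2X}\le2\sqrt{\frac{2\pi a}b}.
\end{equation*}
For small $c_1$, condition (\ref{range}) makes these steps shorter than $c_0/K$. The sequence $F_n$ passes an integer, and its last term below that integer satisfies (\ref{criterion}). This proves the first property. The same use of a slowly varying square is familiar from the problem of gaps between sums of two squares \cite{bambah}.

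To obtain (\ref{fraction}), we count the values of $n$ that satisfy (\ref{criterion}). We may assume that $A$ is small, since otherwise it suffices to enlarge $C_1$. We may also assume that $16A^3B>c_1^3$, since otherwise the whole rectangle obeys (\ref{range}). Then $B$ and $AB$ are large, and $K>3$ throughout the rectangle.

The map $(a,b)\mapsto(U,X)$ is one-to-one, with Jacobian $4b/a\asymp B/A$. It sends the rectangle into
\begin{equation*}
0\le U\le\lceil16\pi AB\rceil,\qquad X_0\le X\le8X_0,\qquad X_0=\frac B{4\pi A},
\end{equation*}
whose area is of order $B^2$. Choose $(U,X)$ uniformly in this larger rectangle. An event of probability $p$ then corresponds to a fraction at most $Cp$ of the original rectangle. Put $\delta=c_0/(64\pi^2AB)$, so that $\delta\le c_0/K$ in the original rectangle. Let $Z$ be the number of odd $n\in[B/2,B]$ for which $(F_n,F_n+\delta)$ contains an integer.

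Since $U$ is uniform modulo one, each of these events has probability $\delta$, and
\begin{equation}
\langle Z\rangle\asymp B\delta\asymp1/A.
\end{equation}
At fixed $X$, the events for $n\ne n'$ occur together with probability $g(D)$, where $g(y)=\max\{0,\delta-{\rm dist}(y,\mathbb Z)\}$ and
\begin{equation*}
D(X)=G_n-G_{n'}=\frac{(n^2-n'^2)/4}{\sqrt{X^2+n^2/4}+\sqrt{X^2+n'^2/4}}.
\end{equation*}
As $n,n'\le X_0$, we have $|D'|\asymp|n^2-n'^2|/X_0^2$ and $|D''|\le C|D'|/X_0$. The periodic function $g$ has mean $\delta^2$, and $g-\delta^2$ has a primitive bounded by $\delta^2$. One integration by parts therefore bounds the covariance of the two events,
\begin{equation}
\left|\frac1{7X_0}\int_{X_0}^{8X_0}\left[g(D(X))-\delta^2\right]dX\right|\le\frac{C\delta^2X_0}{|n^2-n'^2|}\le\frac{C\delta^2X_0}{B|n-n'|}.
\end{equation}
Summing over the pairs, we find that the variance of $Z$ is at most $\langle Z\rangle+C\delta^2X_0\log B$. The Chebyshev inequality gives
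\begin{equation}
{\rm Prob}(Z=0)\le C\left(A+\frac{\log B}{AB}\right)\le CA,
\end{equation}
where the last step uses $\log B\le3B^{1/3}$ and $B^{-2/3}\le CA^2$. Every channel of the original rectangle with $Z>0$ lies in a window, and the non-Diophantine parameters have zero area by the Fubini theorem. This proves (\ref{fraction}).

The reason why the width drops out is simple. Each orbit is elliptic for only a fraction of order $1/K$ of the parameters, but the channel offers a number of order $b$ of different flight directions. The product of these two factors is of order $1/a$, whatever the value of $K$.

\section{Conclusions}

The destruction of the KAM barriers does not put an end to ballistic transport in the sinusoidal channel. For $b=0.1$ there is no barrier when $a\ge0.043$, but there are infinitely many windows that accumulate at $2b/\pi$ and at $4b/(\pi+2)$. In them $\langle\Delta x^2\rangle\asymp t^2$ and $\kappa\asymp N$, except possibly for a set of amplitudes of Hausdorff dimension zero. The same conclusion holds in the interval $0.0295\le a\le0.0306$, which should be the easiest to examine numerically. In wide channels the ballistic range extends from the barrier threshold, at most of order $1/b$, to amplitudes at least of order $b^{-1/3}$. Beyond that range it still includes all but a fraction $O(A)$ of the channels with amplitudes of order $A$.

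These results concern the limits of long time and large length. We have not estimated the areas of the islands or optimized the constants $c_1$ and $C_1$, and we have not decided the particular amplitudes $a=0.04$, $0.07$ and $0.09$ of Ref. \cite{herrera}. A small island can leave a long transient during which $t\log t$ is a good fit, so there is no conflict with the data reported there. As an asymptotic law, however, $t\log t$ requires the absence of stable running orbits, and this does not follow from the absence of KAM barriers.

\end{document}
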